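# Flavor Changing Heavy Higgs Decays to τμ with Lifetime-Tagged Leptons at Hadron Colliders

Claude

*Autonomous unpublished manuscript*

## Abstract

Existing searches and projections for $pp\to H^0,A^0\to\tau\mu$ with a leptonic τ decay use only the momenta in $e\mu$ events. We show that every such analysis, even an optimal one, can be improved by a calculable factor. Tagging the τ daughter by its impact parameter rejects leptons from direct $W$ decay and opens the dimuon final state. We derive the tag efficiency in closed form and bound the surviving backgrounds with lepton universality.

For a 35 μm threshold, the mistag rates stated below and a mass of 300 GeV, the significance grows by at least a factor 1.2 for any background composition. Against $W^+W^-$ with standard cuts it grows by at least 1.8 at leading power, equivalent to 3.3 times the luminosity. The 200 GeV benchmark of Hou et al. rises from 4.7σ to at least 6.0σ. The tagged $W^+W^-$ and top backgrounds can also be predicted from data without a production model.

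## I. Introduction

The 125 GeV Higgs boson looks standard, and its decay to τμ has not been seen. In a general two Higgs doublet model this is natural near alignment, $\cos(\beta-\alpha)\to0$. The heavy bosons $\phi^0=H^0,A^0$ nevertheless keep their flavor changing couplings [1],

$$
\mathcal L\supset\frac1{\sqrt2}\,(\rho_{\tau\mu}\,\bar\tau P_R\mu+\rho_{\mu\tau}\,\bar\mu P_R\tau)\,[H^0\sin(\beta-\alpha)-iA^0]+{\rm H.c.}\tag1
$$

Following early hadron collider studies [2], Hou, Jain, Kao, Kohda, McCoy and Soni [3] mapped the 5σ reach for $gg\to\phi^0\to\tau\mu$. Their most sensitive channel is $\tau\to e\nu\bar\nu$, where the signal is 1–4% of the background. CMS later searched between 200 and 900 GeV [4]. The most recent advance that we know of is due to Ferdiyan, Primulando, Akbar and Gunara [5], whose neural network lowers the expected $e\mu$ limits by 36–46%. None of these $e\mu$ analyses uses the τ lifetime, and none uses $\tau\to\mu\nu\bar\nu$.

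Both ingredients have been used elsewhere. LHCb used impact parameters and the dimuon channel at 45–195 GeV [6]. ATLAS included impact parameters in its multivariate search for $h^0\to\tau\mu$ [7], and used them to test universality in $W$ decays [8,9]. Backgrounds to $\tau\mu$ have been estimated from $e\leftrightarrow\mu$ symmetry [10], and τ backgrounds by embedding τ decays in prompt-lepton events [11].

In this paper we derive lower bounds on what these ingredients add to a heavy Higgs search. The gain multiplies that of any kinematic selection, including the network of Ref. [5]. All results are analytic, and no events are simulated.

Section II gives the inputs. Section III derives the tag rates of the signal and backgrounds. Section IV presents the discovery potential, and Sec. V concludes.

## II. Constraints on Relevant Parameters

The gain does not depend on the production rate or the branching ratio of $\phi^0$. We use the benchmark of Ref. [3] only for normalization and do not update its constraints. The couplings enter through the τ polarization,

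$$
P=\frac{|\rho_{\mu\tau}|^2-|\rho_{\tau\mu}|^2}{|\rho_{\mu\tau}|^2+|\rho_{\tau\mu}|^2},\tag2
$$

defined as the mean helicity of $\tau^-$, or minus that of $\tau^+$. As in Ref. [3] we take $\rho_{\tau\mu}=\rho_{\mu\tau}$, so the signal has $P=0$. A τ from $W$ decay has $P=-1$. We use $\lambda\equiv c\tau_\tau=87.0$ μm, leptonic branching ratios $B_e=0.1782$ and $B_\mu=0.1739$ [12], and $k\equiv B_\mu/B_e=0.976$.

Let $\vec d$ be the two-component vector from the primary vertex to the closest point of a lepton track. The lepton is *tagged* if the measured $|\vec d\,|$ exceeds $D=a\lambda$. We make three assumptions about the detector.

1. The error on $\vec d$ is independent of its true value. Electrons and muons have equal reconstruction efficiencies and equal core resolutions.
2. A prompt muon is tagged with probability at most $\omega_\mu=10^{-3}$. For electrons we allow $\omega_e=10^{-2}$, to cover bremsstrahlung tails.
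3. Tagged dimuon backgrounds with no $e\mu$ counterpart amount to at most a fraction $\Delta=0.05$ of the selected $e\mu$ background.

The third assumption mainly concerns $Z/\gamma^*\to\mu\mu$, which has no missing momentum at tree level. It allows this process to be 50 times the whole $e\mu$ background before tagging. At $M_\phi=300$ GeV, that is 0.75 pb after all the cuts of Ref. [3].

Table I gives two working points. For comparison, ATLAS already has a transverse resolution of about 15 μm for 20 GeV electrons [9]. Our points need such precision in both components, so they are meant for the upgraded trackers [13].

**Table I.** Working points. Here σ is the Gaussian resolution per component for which $e^{-D^2/2\sigma^2}=\omega_\mu$, and $S_P$ is given by Eq. (7).

| Point | $a$ | $D$ (μm) | σ (μm) | $S_{-1}$ | $S_0$ | $S_{+1}$ |
|---|---|---|---|---|---|---|
| I | 0.4 | 35 | 9.4 | 0.586 | 0.626 | 0.667 |
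| II | 0.6 | 52 | 14.0 | 0.475 | 0.521 | 0.566 |

## III. Higgs Signal and Physics Background

### A. Leptonic τ Decay and the Impact Parameter

In the τ rest frame, let $y=2E_\ell/m_\tau$, and let θ be the lepton angle to the flight direction. Neglecting the daughter mass and QED corrections [14],

$$
dN=y^2\,[\,3-2y+P(1-2y)\cos\theta\,]\,dy\,d\cos\theta .\tag3
$$

A τ with velocity $v_\tau$ flies a distance $\gamma v_\tau\lambda t$, where $t$ has density $e^{-t}$ and is independent of all momenta. The sine of the laboratory decay angle is $\sin\theta/[\gamma(1+v_\tau\cos\theta)]$. The boost cancels in the product, as is familiar from lifetime measurements [15]. With $x=E_\ell/E_\tau$,

$$
|\vec d\,|=\lambda\,t\,u,\qquad u=\tan\frac\theta2,\qquad x=\frac y{1+u^2}.\tag4
$$

The corrections are of order $m_\tau^2/(E_\tau E_\ell)$, below 1% for our cuts. With $\zeta=1+u^2$, Eq. (3) becomes

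$$
dN=2x^2\,[\,\zeta(3-2x\zeta)+P(2-\zeta)(1-2x\zeta)\,]\,dx\,d\zeta,\qquad1<\zeta<1/x .\tag5
$$

Integration over ζ gives the known spectrum

$$
f_P(x)=\tfrac13\,[\,5-9x^2+4x^3+P(1-9x^2+8x^3)\,],\tag6
$$

whose cumulative distribution we call $F_P$.

At fixed $u$ the tag probability is $e^{-a/u}$. From Eq. (3),

$$
{\rm Prob}(1/u>v)=\frac1{1+v^2}-\frac P3\frac{v^2}{(1+v^2)^2}.
$$

Integrating by parts, we obtain the inclusive tag probability

$$
S_P=\langle e^{-a/u}\rangle=1-aI_0+\frac{Pa}6\,(I_0-aI_1),\qquad I_n=\int_0^\infty\frac{v^ne^{-av}}{1+v^2}\,dv .\tag7
$$

The $I_n$ are the auxiliary functions of the sine and cosine integrals. They equal $(I_0,I_1)=(0.9341,0.8062)$ at $a=0.4$ and $(0.7985,0.5732)$ at $a=0.6$.

The τ decay products are collinear, so a kinematic selection depends on the decay only through $x$. Let $\epsilon(x)$ be the tag probability at fixed $x$ for $P=0$. *This function decreases with $x$.* Indeed, for $x'>x$ the ratio of the ζ densities in Eq. (5) is proportional to $(3-2x'\zeta)/(3-2x\zeta)$. This decreases with ζ, and the upper limit on ζ also falls. Hence $u$ is stochastically smaller at $x'$.

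Equation (5) also gives

$$
\langle1/u\rangle_x=\frac45\,\frac{9+22x-16x^2}{5+5x-4x^2}\sqrt{\frac x{1-x}} .
$$

The factor in front of the root is below 2.04, because $3-7.4x+4.64x^2$ has no real zero. Jensen's inequality then yields

$$
\epsilon(x)\ge\exp\!\Big[-2.04\,a\sqrt{x/(1-x)}\,\Big].\tag8
$$

*Measurement errors cannot lower these probabilities.* At fixed $u$, the density of $\vec d$ is proportional to $e^{-|\vec d|/\lambda u}/|\vec d\,|$, which decreases radially. A disc of given radius therefore has its largest probability when centered at the origin. This is a special case of Anderson's inequality [16]. An independent error only moves the disc, so our lower bounds hold for any resolution function.

For backgrounds we also need an upper estimate. Suppose the error has length $n<D$ and makes an angle ψ with $\vec d$. The lepton is then tagged when

$$
|\vec d\,|>\sqrt{D^2-n^2\sin^2\psi}-n\cos\psi .
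$$

To first order in $\sigma^2/D^2$, the tag probability rises by

$$
\frac{\sigma^2}{2D^2}\,\langle(v+v^2)e^{-v}\rangle\le0.42\,\frac{\sigma^2}{D^2}=0.03,\qquad v=a/u .
$$

To allow for higher orders and electron tails, we take the measured inclusive tag probability to be at most

$$
\bar S_P=S_P+0.05 .\tag9
$$

### B. Higgs Signal

We divide the selected events into three disjoint classes.

- **T:** $e\mu$ events with a tagged electron and an untagged muon.
- **U:** all other $e\mu$ events.
- **M:** $\mu\mu$ events with exactly one tagged muon. That muon takes the place of the electron in the kinematic selection.

If the original selection keeps $N_S$ signal events, the classes contain $\epsilon N_S$, $(1-\epsilon)N_S$ and $k\epsilon N_S$.

To bound ε, we work at tree level, where $p_T\equiv p_T(\tau)=(M_\phi/2)\sin\Theta$ and the decay angle Θ is isotropic. Consider any event weight with the following properties, after averaging over the other variables.

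- It vanishes if $xp_T<10$ GeV or $p_T<35$ GeV.
- Elsewhere it does not increase with $x$.
- Its mean over $x>10\,{\rm GeV}/p_T$ does not decrease with $p_T$.

The cuts of Ref. [3] are of this type. Their cut $M_T(\mu,E_T^{\rm miss})>60$ GeV reads $x<1-(30\,{\rm GeV}/p_T)^2$. Together with $p_T(e)>10$ GeV it implies $p_T>35$ GeV. The rapidity acceptance grows with $p_T$, and the signal passes the other cuts automatically.

We use twice the fact that two increasing, or two decreasing, functions of one variable have non-negative covariance. At fixed $p_T$, the weighted mean of $\epsilon(x)$ is at least its unweighted mean over $x>10\,{\rm GeV}/p_T$. That mean increases with $p_T$, so the $p_T$ dependence of the weight can only raise it further. It therefore suffices to consider the two thresholds alone.

Among events with $p_T>35$ GeV, the lepton threshold removes at most a fraction $q$, which follows from $f_0\le5/3$. In the worst case all removed events were tagged. Thus

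$$
\epsilon\ge(1-\omega_\mu)\,\frac{S_0-q}{1-q},\qquad
q=\frac53\,\frac{20\ {\rm GeV}}{M_\phi}\,\frac{\pi/2-\Theta_0}{\cos\Theta_0},\qquad
\sin\Theta_0=\frac{70\ {\rm GeV}}{M_\phi}.\tag{10}
$$

For $M_\phi=200,\ 300,\ 400$ GeV we have $q=0.216,\ 0.153,\ 0.118$. This gives $\epsilon\ge0.52,\ 0.55,\ 0.57$ at point I and $\epsilon\ge0.38,\ 0.43,\ 0.45$ at point II.

### C. Standard Model Backgrounds

Let $b$ be the fraction of the selected $e\mu$ background that falls in class T.

**The dimuon class.** The process $W^+W^-\to\mu^+\mu^-\nu\bar\nu$ has half the rate of its $e\mu$ counterpart, but either muon can be the tagged one. The same counting applies to top pairs and τ pairs. Replacing $\tau\to e$ by $\tau\to\mu$ gives a factor $k<1$, and $\omega_\mu<\omega_e$. The background in class M is therefore at most $(b+\Delta)N_B$, where $N_B$ is the original background.

**Electrons from $W$ decay.** The tag cannot remove $W\to\tau\to e$, but universality fixes its rate. Write $p=p_T(e)$. Let $z$ collect the muon momentum, the jets, the electron direction and $\vec p_T(e)+\vec p_T^{\rm \,miss}$. A collinear τ decay leaves $z$ unchanged. The collinear mass, as defined by CMS [4], depends only on $z$:

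$$
M_{\rm col}^2=2p_T(\mu)\,[\,p+\hat p_T(e)\cdot\vec p_T^{\rm \,miss}\,]\,(\cosh\Delta\eta-\cos\Delta\phi).
$$

If $n(z,p)$ is the density of events with a direct $W\to e$ decay, then the density for $W\to\tau\to e$ is

$$
B_e\,(Kn)(z,p)=B_e\int_0^1\frac{dx}x\,f_{-1}(x)\,n(z,p/x).\tag{11}
$$

This holds to all orders in QCD and for any mixture of $W^+W^-$, $t\bar t$ and $tW$, up to τ mass and QED corrections.

For a selection $\mathcal R$, let $N(\mathcal R)$ count the direct events. Define $r$ so that $B_e\bar S_{-1}\,rN(\mathcal R)$ cascade events fall in class T. The total background is at least the sum of these two numbers, so

$$
b_W\le\frac{\omega_e+B_e\bar S_{-1}r}{1+B_e\bar S_{-1}r}.\tag{12}
$$

Let $\hat{\mathcal R}$ be the set of points $(z,p)$ for which $(z,xp)\in\mathcal R$ for some $x\le1$. Equation (11) gives

$$
r\le N(\hat{\mathcal R})/N(\mathcal R).
$$

We call a selection *closed* if $\hat{\mathcal R}=\mathcal R$. Any set of cuts on $z$, together with a lower cut on $p$, is closed. *A closed selection has $r\le1$ for every production mechanism.*

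**$W^+W^-$ with the cuts of Ref. [3].** The missing momentum cuts are not closed, but we can bound $r$ at tree level and leading power in $M_W/p_T$.

In this limit the leptons carry fractions $\xi_\mu$ and $\xi_e$ of two back-to-back $W$ momenta. Only the helicities $(\mp,\pm)$ and $(0,0)$ survive [17]. In each case the two fractions are independent and have the same density $g(\xi)$, which is $3\xi^2$, $3(1-\xi)^2$ or $6\xi(1-\xi)$. The missing momentum cuts reduce to $\xi_e<\xi_\mu$, and $\hat{\mathcal R}$ drops this condition.

At fixed rapidities, the $W$ spectrum is $p_T^{-3}$ times a parton luminosity that falls with $p_T$. At fixed $p_T(\mu)$, the density of $\xi_\mu$ is therefore $\xi_\mu^2\,g(\xi_\mu)$ times an increasing function. Dropping that function lowers the probability that $\xi_e<\xi_\mu$. Hence this probability is at least

$$
\frac{\int_0^1d\xi\,\xi^2g(\xi)\int_0^\xi g(\xi')\,d\xi'}{\int_0^1d\xi\,\xi^2g(\xi)}=\frac58,\quad\frac{23}{28},\quad\frac57
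$$

in the three cases. Muons from $W\to\tau\to\mu$ enlarge $N(\hat{\mathcal R})$ by at most a fraction $B_\mu\int x^2f_{-1}\,dx=2B_\mu/9$. For any helicity mixture,

$$
r\le\frac85\Big(1+\frac{2B_\mu}9\Big)<\frac53 .\tag{13}
$$

We have not bounded the power corrections, which may be sizable at these masses. We therefore also show $r=4$ below.

**Drell–Yan τ pairs.** At leading power, $M_{\rm col}=x_\mu m_{\tau\tau}$ and the cuts reduce to $x_e<x_\mu$. Both τ leptons have the same $P=\pm1$. We approximate the spectrum by $d\sigma/dm\propto m^{-4}$, so that the mass window weights events by $x_\mu^3$.

In the tagged rate we drop the condition $x_e<x_\mu$ and apply Jensen's inequality to the muon tag. This gives

$$
b_{\tau\tau}\le\bar S_P\,\frac{\langle x^3\rangle}{\langle x^3F_P\rangle}\,\big(1-e^{-aV_P}\big),\qquad V_P=\frac{\langle x^3/u\rangle}{\langle x^3\rangle}.\tag{14}
$$

By Eq. (6), the ratio of moments is $110/91$ for $P=-1$ and $330/283$ for $P=+1$. By Eq. (3), the weighted density of $c=\cos^2(\theta/2)$ is proportional to $c^3[9-5P(2c-1)]$. Since $1/u=\sqrt{c/(1-c)}$, we find $V_{-1}=455\pi/384$ and $V_{+1}=175\pi/192$.

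For both polarizations and both working points, Eq. (14) gives $b_{\tau\tau}<0.60$. The same bound results for an $m^{-5}$ spectrum.

## IV. Discovery Potential

We work with $1\ll N_S\ll N_B$, as appropriate at 3000 fb⁻¹. A search assigns each $e\mu$ event a weight $w\ge0$ that depends on its momenta. Its significance is

$$
Z_0=\frac{\int w\,dN_S}{\sqrt{\int w^2\,dN_B}} .\tag{15}
$$

For cuts, this is the $N_S/\sqrt{N_B}$ of Ref. [3]. A likelihood fit corresponds to taking $w$ as the signal-to-background ratio of each bin. With arbitrarily fine bins in all momenta, this is the optimal analysis, which no network can surpass. For general $w$, we average ε with $w\,dN_S$, and $b$ and Δ with $w^2dN_B$.

### A. Gain over an Arbitrary Kinematic Analysis

Multiply $w$ by constants $c_T,c_U,c_M\ge0$ in the three classes. The classes are independent Poisson samples, so the new significance obeys

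$$
G\equiv\frac Z{Z_0}\ge\frac{c_T\,\epsilon+c_U(1-\epsilon)+c_M\,k\epsilon}{\sqrt{c_T^2\,b+c_U^2(1-b)+c_M^2(b+\Delta)}} .\tag{16}
$$

Choosing $c_T=\epsilon/b$, $c_U=(1-\epsilon)/(1-b)$ and $c_M=k\epsilon/(b+\Delta)$ gives our main result,

$$
\boxed{\,G^2\ge1+\frac{(\epsilon-b)^2}{b(1-b)}+\frac{k^2\epsilon^2}{b+\Delta}\,}\tag{17}
$$

The second term comes from sorting the $e\mu$ events, and the third from the dimuons. For $\epsilon>b$, the right side increases with ε and decreases with $b$. We may therefore insert the bounds of Sec. III.

We can instead choose $c_T=c_M=1/\sqrt2$ and $c_U=1$. Then $b$ cancels from Eq. (16), leaving

$$
G\ge\frac{1+\epsilon\,[(1+k)/\sqrt2-1]}{\sqrt{1+\Delta/2}}\ge\frac{1+0.397\,\epsilon}{\sqrt{1+\Delta/2}} .\tag{18}
$$

*This bound holds for every kinematic analysis and every background composition.* It uses none of Eqs. (9) and (11)–(14).

Table II collects the results. The cross section needed for discovery falls by $G$, and the luminosity by $G^2$. The first row starts from a selection without missing momentum cuts, which is generally weaker than that of the second row.

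**Table II.** Upper bounds on $b$ and lower bounds on $G$ at $M_\phi=300$ GeV, using Eq. (10). The second and fourth rows are leading-power results.

| Background and selection | $b$ (I) | $G$ (I) | $b$ (II) | $G$ (II) |
|---|---|---|---|---|
| $W^+W^-$ and top, closed selection | 0.111 | 2.17 | 0.095 | 1.87 |
| $W^+W^-$, cuts of Ref. [3] | 0.168 | 1.83 | 0.144 | 1.60 |
| $W^+W^-$ and top, $r\le4$ | 0.319 | 1.42 | 0.280 | 1.28 |
| Up to half ττ, the rest $W^+W^-$, cuts of Ref. [3] | 0.384 | 1.33 | 0.372 | 1.19 |
| Any composition, Eq. (18) | – | 1.20 | – | 1.15 |

These bounds apply on top of Ref. [5], whose network has ten inputs, all functions of momenta. Its backgrounds are $W^+W^-$ and $t\bar t$, so Eq. (12) covers them.

The network's score is reported to fall with the visible mass $m_{\rm vis}=\sqrt x\,M_\phi$, in line with the conditions behind Eq. (10). Under those conditions, at point I and high luminosity, its expected limit falls by at least a further 16%. If $r\le4$, it falls by at least 29%. We do not know $r$ after the network cut, but Eq. (11) determines it from the direct events.

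For the simplified selection $m_{\rm vis}<0.7M_\phi$ of Ref. [5], no monotonicity condition is needed. Equation (8) gives $\epsilon\ge0.44$, and hence $G\ge1.16$.

### B. Discovery Reach for $H^0$ and $A^0$

The two bosons have the same decay kinematics and hence the same $G$. While $\mathcal B(\phi^0\to\tau\mu)\ll1$, the signal scales as $\rho_{\tau\mu}^2$. The leptonic 5σ contours of Ref. [3] then move down by a factor $\sqrt G$. Equations (17) and (18) also hold at 27 and 100 TeV, with the $b$ and Δ of those colliders.

Table III applies our bounds to the $H^0$ benchmark. At these masses, Ref. [3] finds that the $h^0$ backgrounds are negligible and that $W^+W^-$ exceeds ττ. The fourth row of Table II is then the guaranteed leading-power case, and the gain approaches the second row as ττ becomes negligible.

**Table III.** Significance for $pp\to H^0\to\tau\mu$ at 14 TeV and 3000 fb⁻¹, with $\rho_{\tau\mu}=0.005$, at point I. The values of $Z_0$ are from Table IV(a) of Ref. [3]. The last two columns give the coupling needed for 5σ, in units of $10^{-3}$.

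| $M_H$ (GeV) | $Z_0$ | $Z$, any composition | $Z$, half ττ | $Z$, $W^+W^-$ only | $\rho_{\tau\mu}$, Ref. [3] | $\rho_{\tau\mu}$, half ττ / $W^+W^-$ only |
|---|---|---|---|---|---|---|
| 200 | 4.66 | 5.5 | 6.0 | 8.1 | 5.2 | 4.6 / 4.0 |
| 300 | 1.86 | 2.2 | 2.4 | 3.4 | 8.2 | 7.1 / 6.1 |
| 400 | 1.73 | 2.0 | 2.3 | 3.2 | 8.5 | 7.3 / 6.2 |

The 200 GeV benchmark passes 5σ for any composition. It does so even at point II, where Eq. (18) gives $Z\ge5.2$.

We have taken the backgrounds of Ref. [3] as complete. If they omit top production or $W\to\tau$ decays, $Z_0$ must be lowered, and $G$ multiplies the corrected value.

### C. Discovery without a Background Model

References [3,5] treat the background as exactly known. This is demanding when the signal is 1% of it. The tag removes the need for a model of $W^+W^-$ and top production.

Consider $e\mu$ events with an untagged muon. Split $K=K_1+K_0$ by inserting into Eq. (11) the probabilities that the electron is, or is not, tagged. The two observed densities are

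$$
n_1=(\omega_e+B_eK_1)\,n,\qquad n_0=(1-\omega_e+B_eK_0)\,n .
$$

Eliminating the unknown $n$ gives

$$
n_1=\mathcal A\,n_0,\qquad\mathcal A=(\omega_e+B_eK_1)\,(1-\omega_e+B_eK_0)^{-1}.\tag{19}
$$

In the supremum norm, $\|K_1^\dagger\|\le\bar S_{-1}$ and $\|K_0^\dagger\|\le1-S_{-1}$. The inverse is therefore a convergent geometric series, and

$$
\|\mathcal A^\dagger\|\le m=\frac{\omega_e+B_e\bar S_{-1}}{1-\omega_e-B_e(1-S_{-1})}.
$$

This gives $m<0.135$ at point I and $m<0.116$ at point II.

Now form the statistic

$$
Q=\sum_{\rm tagged}w-\sum_{\rm untagged}\mathcal A^\dagger w .
$$

By Eq. (19), its mean vanishes for every background in which the electron descends from a $W$.

Let $w$ be the indicator function of a closed selection. Then $\mathcal A^\dagger w$ vanishes outside the selection and is at most $m$ in modulus. The background variance of $Q$ is at most $(b_W+m^2)N_B$. The signal mean is at least $[\epsilon-m(1-\epsilon)]N_S$. Hence

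$$
\frac{Z}{Z_0}\ge\frac{\epsilon-m(1-\epsilon)}{\sqrt{b_W+m^2}} .\tag{20}
$$

At 300 GeV this is 1.36 at point I and 1.10 at point II, without using any dimuons. The model-free test thus beats the untagged count even when that count has a perfectly known background.

The symmetry method [10] subtracts a mirror sample of equal size, and gives $Z_0/\sqrt2$ for the same selection. Equation (20) exceeds this by a factor 1.9 at point I and 1.5 at point II. The tag rates and lepton efficiencies must still be calibrated, and Drell–Yan τ pairs must be subtracted separately, for example by embedding [11].

## V. Conclusion

Momenta in the $e\mu$ channel do not exhaust the leptonic sensitivity to $H^0,A^0\to\tau\mu$. An impact parameter tag, applied to both $e\mu$ and $\mu\mu$ events, raises the significance of any kinematic analysis by at least the factors in Eqs. (17) and (18). For a 35 μm threshold at 300 GeV, the gain is at least 1.2 for any background composition and 1.8 against $W^+W^-$ with standard cuts. The same tag allows the $W^+W^-$ and top backgrounds to be predicted from data.

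The numerical gains are conditional on the detector assumptions of Sec. II, which we have not validated by simulation. The bounds on $r$ and $b_{\tau\tau}$ for the cuts of Ref. [3] hold only at leading power, although Eq. (18) needs neither. We have not treated fake leptons explicitly; they would enter through $b$ and Δ. The hadronic τ channel is unchanged, and our bounds do not bring the 300 and 400 GeV benchmarks to 5σ at $\rho_{\tau\mu}=0.005$.
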